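\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.5in,textheight=9.2in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{An Elementary Approach to the Reverse Projection Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Hu, Liu and Xu proved that only tetrahedra attain equality in the
three-dimensional reverse projection inequality, and that for every
$n\geq9$ the $n$-dimensional inequality is violated by a polytope with at
most $n+2$ facets. We give short proofs of both theorems. The first proof
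uses mixed areas of parallel plane sections and also yields the
three-dimensional inequality itself. The second is a direct computation
for an explicit polytope, valid in all dimensions $n\geq9$ at once.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work in Euclidean space $\R^n$, with unit sphere $\Sph^{n-1}$ and
standard basis $e_1,\ldots,e_n$. The symbol $\mathcal K^n$ stands for the
class of convex bodies, that is, compact convex subsets of $\R^n$ with
interior points. We write $h_K$ for the support function of $K$,
$K\mid u^\perp$ for its orthogonal projection onto $u^\perp$, and $V_j$
for $j$-dimensional volume.

The projection body $\Pi K$ of $K\in\mathcal K^n$ is determined by
\[
h_{\Pi K}(u)=V_{n-1}(K\mid u^\perp),\qquad u\in\Sph^{n-1},
\]
and the ratio
\[
\mathcal P_n(K)=V_n(\Pi K)/V_n(K)^{n-1}
\]
is an affine invariant. The question of how large it can be goes back to
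Schneider \cite{Schneider1982}. Brannen \cite{Brannen1996} conjectured
that simplices are the maximizers, so that
\begin{equation}\label{eq:brannen}
\mathcal P_n(K)\leq\frac{(n+1)n^n}{n!}.
\end{equation}
General upper bounds were found by Lutwak, Yang and Zhang \cite{LYZ2001},
and Saroglou \cite{Saroglou2011} settled the problem for zonoids, cones
and double cones in $\R^3$. Chen, Feng, Li, Xi and Xu \cite{CFLXX} proved
\eqref{eq:brannen} for $n=3$. Feng, Hu, Liu and Xu \cite{FHLX} then
determined the equality cases for $n=3$ and disproved \eqref{eq:brannen}
for all $n\geq9$. In dimension twenty, the product of two ten-dimensional
simplices is another counterexample \cite{OpenAI}.

This paper gives new proofs of the two theorems of \cite{FHLX}. We state
the first together with the inequality of \cite{CFLXX}, since one argument
proves both.

\begin{theorem}[{\cite[Theorem~1.2]{CFLXX}, \cite[Theorem~1.2]{FHLX}}]
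\label{thm:three}
Every $K\in\mathcal K^3$ satisfies
\begin{equation}\label{eq:three}
V_3(\Pi K)\leq18\,V_3(K)^2,
\end{equation}
with equality if and only if $K$ is a tetrahedron.
\end{theorem}

The proof of \eqref{eq:three} in \cite{CFLXX} expresses $V_3(\Pi K)$
through two mixed volumes in $\R^6$. The equality analysis in \cite{FHLX}
relies on a criterion for strict monotonicity of mixed volumes, a theorem
on supports of mixed area measures, and the classification of weakly
neighborly polytopes. One of the two estimates in \cite{CFLXX} is a
higher-order Godbersen inequality. The equality statement can therefore
also be deduced from \cite{CFLXX} together with the work of Fry\v s,
Kotrbat\'y, Mouamine and Wang \cite{FKMW}, or that of Friedland, Putterman
and Szusterman \cite{FPS}. Both of these papers use the
Alexandrov--Fenchel inequality in product spaces.

Our proof uses none of these results. We estimate the area of each
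projection of $\Pi K$ separately, and the only geometric inequalities we
quote are the planar inequalities of Brunn--Minkowski and
Rogers--Shephard. Equality for a single projection already forces $K$ to
be a tetrahedron. The strategy of estimating these projections is taken
from Saroglou \cite{Saroglou2015}, who built on Schneider's class
reduction. He bounded their areas from above for zonoids, and from below,
in terms of parallel sections, for symmetric bodies. The planar
Rogers--Shephard inequality was applied to cones in
\cite{Saroglou2011,FHLX}. The ingredient we add is Lemma~\ref{lem:fiber}.

The second theorem is an explicit form of \cite[Theorem~1.3]{FHLX}.

\begin{theorem}\label{thm:high}
For $n\geq9$, let $Q_n$ be the set of all $x\in[0,\infty)^n$ with
\[
x_1+\cdots+x_n
+\frac1{1000}\bigl|(x_1-x_2)+2(x_3-x_4)+3(x_5-x_6)\bigr|\leq1.
\]
Then $Q_n$ is an $n$-dimensional polytope with $n+2$ facets, and
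\[
\mathcal P_n(Q_n)>\frac{(n+1)n^n}{n!}.
\]
\end{theorem}

The underlying perturbation is due to \cite{FHLX}. Up to an affine map,
the nine-dimensional simplex section considered there is a polytope of the
same kind, with a different linear form inside the absolute value. In
\cite{FHLX}, the counterexample is extracted from that section by
Minkowski's existence theorem and Minkowski's first inequality, the sign
of a first variation is found by rearrangement, and higher dimensions are
reached by lifting. We observe that symmetry determines the projection
body of $Q_n$ itself, and we choose a linear form for which the remaining
integral is elementary and independent of $n$. This removes all three
steps.

\medskip
\noindent\textit{Plan of the paper.}
Section~\ref{sec:prelim} lists the classical facts that we use.
Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and
Theorem~\ref{thm:high} in Section~\ref{sec:high}. These two sections are
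independent of each other.

\section{Preliminaries}\label{sec:prelim}

The material of this section can be found in Schneider's book
\cite{Schneider2014}.

Let $S_K$ be the surface area measure of $K\in\mathcal K^n$. The volume
formula and Cauchy's projection formula read
\begin{equation}\label{eq:basic}
V_n(K)=\frac1n\int_{\Sph^{n-1}}h_K\,dS_K,\qquad
V_{n-1}(K\mid u^\perp)
=\frac12\int_{\Sph^{n-1}}|\langle u,v\rangle|\,dS_K(v).
\end{equation}
For $n=3$, apply the first formula to $\Pi K$, and the second to $K$ and
then to $\Pi K$. This gives the well-known identity
\begin{equation}\label{eq:fubini}
V_3(\Pi K)
=\frac16\iint|\langle u,v\rangle|\,dS_K(u)\,dS_{\Pi K}(v)
=\frac13\int_{\Sph^2}V_2(\Pi K\mid u^\perp)\,dS_K(u).
\end{equation}

The \emph{area vector} of a facet of a polytope $Q\in\mathcal K^n$ is its
outer unit normal multiplied by its $(n-1)$-volume. The area vectors
$q_1,\ldots,q_m$ of $Q$ sum to zero. By \eqref{eq:basic}, $\Pi Q$ is a
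translate of the zonotope $\sum_i[0,q_i]$. Thus \eqref{eq:basic} and the
formula for the volume of a zonotope give
\begin{equation}\label{eq:polytope}
nV_n(Q)=\sum_{i=1}^mh_Q(q_i),\qquad
V_n(\Pi Q)=\sum_{i_1<\cdots<i_n}|\det(q_{i_1},\ldots,q_{i_n})|.
\end{equation}

The mixed area $V_2(L,M)$ of nonempty compact convex sets in a plane is
symmetric and continuous, and $V_2(L,L)=V_2(L)$. In each argument it is
translation invariant and linear with respect to Minkowski combinations
with nonnegative coefficients. Finally, the planar Rogers--Shephard
inequality \cite{RS1957} states that
\begin{equation}\label{eq:RS}
V_2(L-L)\leq6V_2(L),\qquad L\in\mathcal K^2,
\end{equation}
with equality if and only if $L$ is a triangle.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Let $K\in\mathcal K^3$ have its centroid at the origin, and fix
$u\in\Sph^2$. Put $w=h_K(u)+h_K(-u)$. We index the sections of $K$
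orthogonal to $u$ by their depth below the supporting plane with outer
normal $u$:
\[
K_t=\{y\in u^\perp:y+(h_K(u)-t)u\in K\},\qquad
A(t)=V_2(K_t),\qquad 0\leq t\leq w.
\]
By the choice of origin,
\begin{equation}\label{eq:centroid}
\int_0^w tA(t)\,dt
=\int_K\bigl(h_K(u)-\langle x,u\rangle\bigr)\,dx=V_3(K)h_K(u).
\end{equation}
Convexity of $K$ gives
\begin{equation}\label{eq:concave}
(1-\lambda)K_t+\lambda K_s\subset K_{t+\lambda(s-t)},
\qquad 0\leq\lambda\leq1.
\end{equation}
So each function $t\mapsto h_{K_t}(v)$ is concave, and it is upper
semicontinuous because $K$ is compact. Hence $K_t$ depends continuously on
$t\in[0,w]$. The continuous function $\rho=\sqrt A$ is positive on $(0,w)$,
and it is concave by \eqref{eq:concave} and the Brunn--Minkowski
inequality. In particular, $A$ is absolutely continuous on $[0,w]$.

Let $\Sigma\subset u^\perp$ be the Minkowski integral of the sections,
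that is, the planar convex body with support function
\begin{equation}\label{eq:fiber-def}
h_\Sigma(v)=\int_0^w h_{K_t}(v)\,dt,\qquad v\in u^\perp.
\end{equation}
It is known as a \emph{fiber body} of $K$; see \cite{BS1992,MM2023}. We
begin by estimating its area.

\begin{lemma}\label{lem:fiber}
We have
\begin{equation}\label{eq:fiber}
V_2(\Sigma)\leq3V_3(K)h_K(u).
\end{equation}
If equality holds and $\Sigma$ is a triangle, then $K$ is a tetrahedron.
\end{lemma}

\begin{proof}
Taking areas in \eqref{eq:concave}, we get
\[
(1-\lambda)^2A(t)+2\lambda(1-\lambda)V_2(K_s,K_t)+\lambda^2A(s)
\leq A\bigl(t+\lambda(s-t)\bigr).
\]
The two sides agree at $\lambda=0$. If $A$ is differentiable at
$t\in(0,w)$, comparing their right derivatives at $\lambda=0$ gives
\begin{equation}\label{eq:tangent}
2V_2(K_s,K_t)\leq2A(t)+(s-t)A'(t).
\end{equation}
Approximating \eqref{eq:fiber-def} by Riemann sums and using the
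bilinearity of mixed area, we see that $V_2(\Sigma)$ is the integral of
$V_2(K_s,K_t)$ over $[0,w]^2$. By symmetry, \eqref{eq:tangent} and an
integration by parts,
\begin{align*}
V_2(\Sigma)=\int_0^w\!\!\int_0^t2V_2(K_s,K_t)\,ds\,dt
&\leq\int_0^w\Bigl(2tA(t)-\frac{t^2}2A'(t)\Bigr)dt\\
&=3\int_0^w tA(t)\,dt-\frac{w^2}2A(w).
\end{align*}
Together with \eqref{eq:centroid}, this proves \eqref{eq:fiber}. Equality
requires that $A(w)=0$ and that \eqref{eq:tangent} be an equality for
almost all pairs $s<t$.

Suppose that equality holds and that $\Sigma$ is a triangle, with outer
edge normals $v_1,v_2,v_3$. Any two edges of $\Sigma$ meet, so
$h_\Sigma(v_i+v_j)=h_\Sigma(v_i)+h_\Sigma(v_j)$. By \eqref{eq:fiber-def},
the continuous nonnegative function
\[
t\longmapsto h_{K_t}(v_i)+h_{K_t}(v_j)-h_{K_t}(v_i+v_j)
\]
has integral zero, and hence vanishes. This means that the supporting
lines of $K_t$ with normals $v_i$ and $v_j$ meet in a point of $K_t$. Thus
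$K_t$ contains the vertices of its circumscribed triangle with normals
$v_1,v_2,v_3$ (which may reduce to a point), and so coincides with it.
Every $K_t$ is therefore a translate of a nonnegative multiple of
$\Sigma$, and $V_2(K_s,K_t)=\rho(s)\rho(t)$.

After division by $2\rho(t)$, equality in \eqref{eq:tangent} becomes
\[
\rho(s)=\rho(t)+(s-t)\rho'(t).
\]
Since $\rho$ is continuous, it is affine on $[0,t]$ for almost every $t$,
and hence on $[0,w]$. As $\rho(w)=0$, we obtain $A(t)=(1-t/w)^2A(0)$ and
$V_3(K)=wA(0)/3$. In particular, $A(0)>0$. The triangular section of $K$
at depth $0$ and a point of $K$ at depth $w$ span a tetrahedron in $K$ of
volume $wA(0)/3$. It must be all of $K$.
\end{proof}

The next proposition turns this into a bound for the integrand in
\eqref{eq:fubini}. In other terms, it says that
$\Pi(\Pi K)\subset18V_3(K)K$.

\begin{proposition}\label{prop:shadow}
Let $K\in\mathcal K^3$ have its centroid at the origin, and let
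$u\in\Sph^2$. Then
\begin{equation}\label{eq:shadow}
V_2(\Pi K\mid u^\perp)\leq18V_3(K)h_K(u).
\end{equation}
If equality holds for some $u$, then $K$ is a tetrahedron. For a
tetrahedron, equality holds at each outer facet normal.
\end{proposition}

\begin{proof}
Let $R$ be a rotation of $u^\perp$ through a right angle, and let
$v\in u^\perp$ be a unit vector. The plane $v^\perp$ has the orthonormal
basis $u,Rv$. The chord of $K\mid v^\perp$ at depth $t$ has length
$h_{K_t}(Rv)+h_{K_t}(-Rv)$. Integrating over $t$, we find
\[
h_{\Pi K}(v)=V_2(K\mid v^\perp)
=h_\Sigma(Rv)+h_\Sigma(-Rv)=h_{\Sigma-\Sigma}(Rv).
\]
The support function of $\Pi K\mid u^\perp$ is the restriction of
$h_{\Pi K}$ to $u^\perp$. Hence $\Pi K\mid u^\perp$ is a rotated copy of
$\Sigma-\Sigma$. By \eqref{eq:RS} and \eqref{eq:fiber},
\[
V_2(\Pi K\mid u^\perp)=V_2(\Sigma-\Sigma)\leq6V_2(\Sigma)
\leq18V_3(K)h_K(u).
\]
If equality holds throughout, then $\Sigma$ is a triangle and
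\eqref{eq:fiber} is an equality, so $K$ is a tetrahedron by
Lemma~\ref{lem:fiber}.

If $u$ is an outer facet normal of a tetrahedron $K$, then $\Sigma$ is a
translate of the triangle $(w/2)K_0$, while $V_3(K)=wA(0)/3$ and
$h_K(u)=w/4$. Both sides of \eqref{eq:shadow} then equal $3w^2A(0)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Translate $K$ so that its centroid is the origin. By \eqref{eq:fubini},
\eqref{eq:shadow} and \eqref{eq:basic},
\[
V_3(\Pi K)=\frac13\int_{\Sph^2}V_2(\Pi K\mid u^\perp)\,dS_K(u)
\leq6V_3(K)\int_{\Sph^2}h_K\,dS_K=18V_3(K)^2.
\]
Equality holds exactly when \eqref{eq:shadow} is an equality for
$S_K$-almost every $u$. The measure $S_K$ is nonzero, and for a
tetrahedron it is concentrated on the outer facet normals. By
Proposition~\ref{prop:shadow}, equality therefore holds if and only if $K$
is a tetrahedron.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

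Let $n\geq9$ and $\varepsilon=1/1000$. In $\R^n$, put
\[
\one=(1,\ldots,1),\qquad b=(1,-1,2,-2,3,-3,0,\ldots,0),\qquad
p^\pm=\one\pm\varepsilon b.
\]
Then
\[
Q_n=\{x\in[0,\infty)^n:
\langle p^+,x\rangle\leq1,\ \langle p^-,x\rangle\leq1\}.
\]
The coordinates of $p^\pm$ are positive, so $Q_n$ is an $n$-dimensional
polytope. We first express $\mathcal P_n(Q_n)$ through the volume of $Q_n$.

\begin{proposition}\label{prop:formula}
The polytope $Q_n$ has $n+2$ facets, and
\[
\mathcal P_n(Q_n)=n^nV_n(Q_n)\bigl(n+1+(6n-14)\varepsilon\bigr).
\]
\end{proposition}

\begin{proof}
The coordinate permutation $(1\,2)(3\,4)(5\,6)$ preserves $Q_n$ and
interchanges $p^+$ and $p^-$. Since $Q_n$ is bounded, at least one of
$p^\pm$ is an outer facet normal. Hence both are, and the two area vectors
are $\alpha p^+/2$ and $\alpha p^-/2$ with the same $\alpha>0$. Their sum
is $\alpha\one$. Every other facet lies in a coordinate hyperplane, and
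all area vectors together sum to zero. So the remaining area vectors are
$-\alpha e_1,\ldots,-\alpha e_n$.

As $h_{Q_n}(p^\pm)=1$ and $h_{Q_n}(-e_i)=0$, the first formula in
\eqref{eq:polytope} gives $\alpha=nV_n(Q_n)$. In the second formula, group
the determinants according to whether they contain none, one or both of
$\alpha p^\pm/2$. This gives
\begin{align*}
\alpha^{-n}V_n(\Pi Q_n)
&=1+\frac12\sum_i(p_i^++p_i^-)
+\frac14\sum_{i<j}|p_i^+p_j^--p_j^+p_i^-|\\
&=1+n+\frac\varepsilon2\sum_{i<j}|b_i-b_j|.
\end{align*}
The pairwise distances of the seven numbers $-3,\ldots,3$ add up to $56$,
and each of the other $n-7$ zeros of $b$ contributes $12$. The last sum is
thus $12n-28$. Substituting $\alpha=nV_n(Q_n)$ completes the proof.
\end{proof}

It remains to estimate the volume.

\begin{lemma}\label{lem:volume}
We have $n!\,V_n(Q_n)\geq1-\frac{239}{60}\varepsilon$.
\end{lemma}

\begin{proof}
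For $x\in[0,\infty)^n$, let
$g(x)=\langle\one,x\rangle+\varepsilon|\langle b,x\rangle|$. Then
$\{g\leq r\}=rQ_n$ for $r>0$, so
\[
n!\,V_n(Q_n)=\int_0^\infty e^{-r}V_n(rQ_n)\,dr
=\int_{[0,\infty)^n}e^{-g(x)}\,dx
=\E e^{-\varepsilon|Y|}\geq1-\varepsilon\,\E|Y|.
\]
Here $Y=(X_1-X_2)+2(X_3-X_4)+3(X_5-X_6)$, where the $X_i$ are independent
exponential random variables with mean one.

The variable $k(X_{2k-1}-X_{2k})$ has density $f_k(y)=e^{-|y|/k}/(2k)$,
first absolute moment $k$, and characteristic function $(1+k^2\xi^2)^{-1}$.
The characteristic function of $Y$ is therefore
\[
\frac1{(1+\xi^2)(1+4\xi^2)(1+9\xi^2)}
=\frac1{120}\Bigl(\frac5{1+\xi^2}-\frac{128}{1+4\xi^2}
+\frac{243}{1+9\xi^2}\Bigr).
\]
By uniqueness of the Fourier transform, $Y$ has density
$(5f_1-128f_2+243f_3)/120$. Hence
\[
\E|Y|=\frac{5-2\cdot128+3\cdot243}{120}=\frac{239}{60}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
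The facets were counted in Proposition~\ref{prop:formula}. The condition
$n\geq9$ is equivalent to $6n-14\geq4(n+1)$. So
Proposition~\ref{prop:formula} and Lemma~\ref{lem:volume} give
\[
\frac{n!}{(n+1)n^n}\,\mathcal P_n(Q_n)
\geq\Bigl(1-\frac{239}{60}\varepsilon\Bigr)(1+4\varepsilon)
=1+\frac{\varepsilon(1-956\varepsilon)}{60}.
\]
Since $\varepsilon=1/1000$, the right-hand side exceeds $1$.
\end{proof}

\end{document}
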